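\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Criterion}[Theorem]{Criterion}
\newtheorem{Example}[Theorem]{Example}

\begin{document}

\title[Enriques surfaces with prescribed root type]{Rationality of the moduli of Enriques surfaces with prescribed root type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complex Enriques surfaces supporting a given ADE-configuration of smooth rational curves, of any rank, form at most 11 moduli components, and this bound is sharp. Every component is defined over $\Q$ and rational over $\Q$. More generally, we prove that each locus of constant Nikulin root invariant is irreducible and rational over $\Q$, using explicit normal forms for cuspidal plane quintics.
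\end{abstract}

\maketitle

\section{Introduction}

Contracting an ADE-configuration of smooth rational curves on an Enriques surface produces a Gorenstein surface with numerically trivial canonical class. The configuration spans a root lattice $R$ of rank $r\leq 9$, its \emph{root type}. For $r=9$ the contraction is a $\Q$-homology projective plane.

Hwang, Keum and Ohashi \cite{HKO} narrowed the root types of rank 9 down to 31. Sch\"utt \cite{S} proved that each of them is supported on one-dimensional families of Enriques surfaces, at most three in number, which are rational and defined over $\Q$. He later treated positive characteristic \cite{S-odd}, \cite{S-two}.

For arbitrary rank, Shimada \cite{Shimada} classified the configurations up to a lattice-theoretic equivalence, finding 265 classes. This does not decide the birational geometry of their moduli. Rationality over $\C$ is known for $r=0$ by Kond\=o \cite{Kondo}, and for $r=1$ by Dolgachev and Kond\=o \cite{DK}.

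Here we treat all root types. Let $\M$ be the 10-dimensional period space whose points are the isomorphism classes of complex Enriques surfaces. It has a model over $\Q$ on which $\sigma\in\Aut(\C)$ acts by $Y\mapsto Y^\sigma$ (Lemma \ref{lem:Q}). Write $\M_R\subset\M$ for the Zariski closure of the set of surfaces supporting $R$.

\begin{Theorem}
\label{thm}
Let $R$ be any root type supported on a complex Enriques surface, and let $r=\rk R$. Then
\begin{enumerate}[(i)]
\item $\M_R$ has pure dimension $10-r$;
\item $\M_R$ has at most $11$ irreducible components, with equality if and only if $R=2A_3+2A_1$;
\item every component is defined over $\Q$ and rational over $\Q$;
\item every component has an explicit birational parametrization in terms of plane quintics, given in Sections \ref{s:irr} and \ref{s:red}.
\end{enumerate}
\end{Theorem}

The components are distinguished by Nikulin's root invariant $(K,H)$, which we recall in Section \ref{s:latt}. In fact our result holds for every root invariant, whether or not it comes from an ADE-configuration of the same rank.

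\begin{Theorem}
\label{thm2}
If the locus $\M(K,H)\subset\M$ of Enriques surfaces with root invariant $(K,H)$ is non-empty, then it is irreducible of dimension $10-\rk K$, defined over $\Q$ and rational over $\Q$.
\end{Theorem}

In particular, an Enriques surface with $\rk K=10$ is determined by its root invariant. The dimension statements are well known (see \cite{D}); the new assertions are the rationality and the count of components. Both theorems concern subvarieties of $\M$. Thus (iv) parametrizes moduli points. We do not give equations of the Enriques surfaces themselves, as \cite{S} does in rank 9.

The proof starts from Kond\=o's idea \cite{Kondo}, also used in \cite{DK}, of comparing $\M$ with the moduli of plane quintics with a cusp. Under this comparison the root invariant becomes the equisingularity type of the quintic. Equisingular families of quintics are known to be connected \cite{Deg}, and a few of our loci are moduli spaces of 2-elementary K3 surfaces, whose rationality over $\C$ is studied in \cite{Ma}. We use neither result. Our main tool is a set of normal forms in which all singularity conditions can be solved rationally.

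Sections \ref{s:latt} and \ref{s:ell} pass from root types to root invariants and then to quintics. Section \ref{s:tech} gives a rationality criterion, which Sections \ref{s:irr} and \ref{s:red} verify in all cases. The components are counted in Section \ref{s:number}.

\subsubsection*{Conventions}
Surfaces are complex. Root lattices are negative-definite, a root is a vector of square $-2$, and `$+$' denotes orthogonal sums. A variety is rational over $\Q$ if its function field is purely transcendental over $\Q$.

\section{Root types and root invariants}
\label{s:latt}

Let $\pi:X\to Y$ be the K3 cover of an Enriques surface, and let $N\cong U+U(2)+E_8(2)$ be the anti-invariant part of $H^2(X,\Z)$. We work with
\[
T=N^\vee(2)\cong U(2)+U+E_8 .
\]
Then $N=2T^\vee$ and $O(N)=O(T)$, and the roots of $N$ are the doubles of the $(-1)$-vectors of $T^\vee$. By the period theory of Enriques surfaces \cite{Namikawa}, \cite{BHPV}, $\M$ is therefore the quotient by $O(T)$ of the set of periods $\omega\in\PP(T\otimes\C)$ orthogonal to no $(-1)$-vector of $T^\vee$.

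The gluing inside $H^2(X,\Z)$ gives a map
\[
\xi:T\to T/2T^\vee\cong\Num(Y)/2\Num(Y),
\]
where $\xi(\tau)\equiv\alpha$ if and only if $\tau+\frac12\pi^*\alpha\in H^2(X,\Z)$. It preserves the quadratic forms $x^2/2 \bmod 2$. The \emph{root invariant} of $Y$ \cite{Nikulin} is the isomorphism class of the pair $(K,H)$, where $K$ is spanned by the roots of $T\cap\omega^\perp$ and $H$ is the kernel of $\xi$ on $K/2K$.

The next two lemmas are standard (compare \cite{Nikulin}, \cite{BG}). Let $\cR(Y)$ be the set of roots of $\Num(Y)$ congruent to $\xi(\tau)$ for some root $\tau\in K$.

\begin{Lemma}
\label{lem:roots}
The set $\cR(Y)$ contains the classes of all smooth rational curves and is stable under the reflections in its elements. Each element is effective or anti-effective.
\end{Lemma}

\begin{proof}
A smooth rational curve $C$ splits into disjoint curves $C',C''$ on $X$. Then $\tau_C=(C'-C'')/2$ is a root of $K$ with $\xi(\tau_C)\equiv C$. Stability holds because $\xi$ preserves the pairing modulo 2. If $\xi(\tau)\equiv\alpha$ for roots $\tau\in K$ and $\alpha$, then $\tau+\frac12\pi^*\alpha$ is a root of $\NS(X)$. It is effective up to sign, and its push-forward is $\alpha$.
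\end{proof}

\begin{Lemma}
\label{lem:def}
Suppose $Y$ supports a root type $R$ of rank $r$. Then $R$ embeds into $K$ so that $\xi|_R$ is the reduction of $R\subset\Num(Y)$. All nearby surfaces with period in $R^\perp$ support $R$. They form a germ of dimension $10-r$ whose general member has $\rk K=r$.
\end{Lemma}

\begin{proof}
The configuration lifts to two disjoint copies on $X$. Choosing all $C'$ in one copy, $C\mapsto\tau_C$ is the required embedding. While $\omega$ stays in $R^\perp$, the classes $C'=\tau_C+\frac12\pi^*C$ stay algebraic, so the curves deform along. For very general such $\omega$, the lattice $T\cap\omega^\perp$ has rank $r$.
\end{proof}

\section{Elliptic fibrations and cuspidal quintics}
\label{s:ell}

By a \emph{quintic} we mean a plane quintic curve $Q$ with only ADE-singularities, together with an ordinary cusp $P\in Q$ whose tangent line meets $Q$ in two further distinct points. With this line at infinity, $Q$ has an affine equation
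\begin{equation}
\label{eq:F}
F=cx^3+F_3(t)x^2+F_4(t)x+F_5(t),\qquad \deg F_i\leq i .
\end{equation}
Here $c\neq0$, $\deg F_3=3$, and the part of degree 5 is $t^3$ times a squarefree quadratic form. Equivalences of quintics are given by scaling $F$ and by substitutions
\begin{equation}
\label{eq:G}
(t,x)\mapsto(\mu_1t+\mu_2,\ \mu_3x+\mu_4t+\mu_5).
\end{equation}
Every quintic can be written as
\begin{equation}
\label{eq:nf}
x^3+t^3x^2+F_4(t)x+F_5(t),
\end{equation}
uniquely up to $(t,x)\mapsto(\mu t,\mu^3x)$. So quintics have finite stabilizers, and their moduli space is an open subset of $\PP(2,3,4,4,5,5,6,6,7,8,9)$, defined over $\Q$.

We need Kond\=o's birational correspondence \cite{Kondo} at every point of $\M$.

\begin{Proposition}
\label{prop:dict}
The periods of the K3 surfaces $Z:y^2=F$ identify the moduli space of quintics with $\M$. The singularities of $Q$ other than $P$ have type $K$.
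\end{Proposition}

\begin{proof}
Embed $T$ into the K3 lattice as the orthogonal complement of $U+D_8$. A period $\omega$ for $T$ defines a K3 surface $Z$ with $U+D_8\subset\NS(Z)$. Up to sign and reflections, $U$ is spanned by the fiber and zero section of an elliptic fibration. The reducible fibers correspond to the components of the root system of $U^\perp\subset\NS(Z)$.

All squares in $D_8^\vee$ and $T^\vee$ are integers. Hence a root of $U^\perp$ lying neither in $D_8$ nor in $T$ is a sum of $(-1)$-vectors of $D_8^\vee$ and $T^\vee\cap\omega^\perp$. Conversely, each $(-1)$-vector of $T^\vee\cap\omega^\perp$ glues to such a root. Thus $\omega$ is an Enriques period exactly when $D_8$ is the lattice of a fiber of type $I_4^*$, and then the other reducible fibers span $K$.

Every $I_4^*$ fiber on an elliptic K3 surface with section arises in this way. Indeed its lattice $D_8$ is primitive, as it cannot lie in an $E_8$, and the primitive embedding of $U+D_8$ is unique. Each isometry of $T$ extends to the K3 lattice by the identity on $U$ and a symmetry of the diagram $D_8$. By the Torelli theorem, the points of $\M$ correspond bijectively to elliptic K3 surfaces with section and a marked $I_4^*$ fiber.

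Place this fiber at $t=\infty$. By Tate's algorithm (see \cite{SSh}), the Weierstrass models are exactly the surfaces $y^2=F$ with $F$ as in \eqref{eq:F}, and the isomorphisms are induced by \eqref{eq:G}. Their affine singularities have the same types as those of $Q$. Finally, the period map is algebraic by Borel's theorem, and a bijective morphism onto the normal variety $\M$ is an isomorphism.
\end{proof}

The \emph{type} of a quintic records the degrees of its components, its singularities other than $P$, and the distribution of their branches over the components.

\begin{Lemma}
\label{lem:type}
The root invariant and the type determine each other. The non-zero elements $v\in H$ correspond to the components of $Q$ of degree one in $x$. Such a component is a line if $(v/2)^2$ is even, and a cuspidal cubic if $(v/2)^2$ is odd.
\end{Lemma}

\begin{proof}
These components are the non-trivial two-torsion sections of $Z$. Those correspond to the elements of order two in $\NS(Z)/(U+D_8+K)$, represented by vectors $\eta+v/2$ with $\eta\in D_8^\vee$, $v\in K$ and $v/2\in T^\vee$. By the gluing, any such $v$ occurs and determines $\eta$ modulo $D_8$. So the two-torsion subgroup is $H$.

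The section $x=\phi(t)$ meets the near simple component of the $I_4^*$ fiber if $\deg\phi=3$, and a far one if $\deg\phi\leq1$. Accordingly $\eta^2$, and thus $(v/2)^2$, is odd or even. The class of $v/2$ in $K^\vee/K$ records which components of the other fibers the section meets. Equivalently, it records through which singular points of $Q$, and along which branches, the curve $x=\phi(t)$ passes. As $Q$ has at most one further component, these data amount to the type.
\end{proof}

\begin{Lemma}
\label{lem:Q}
If $Q$ corresponds to $Y$ and $\sigma\in\Aut(\C)$, then $Q^\sigma$ corresponds to $Y^\sigma$.
\end{Lemma}

\begin{proof}
The correspondence means that there is a Hodge isometry
\[
\psi:N^\vee(2)\to(U+D_8)^\perp\subset H^2(Z,\Z).
\]
Extended by zero, $\psi$ is a rational Hodge class on $X\times Z$. Every Hodge class on a product of projective K3 surfaces is absolute Hodge (\cite[6.25, 6.26]{DM}, \cite{Andre}). Hence $\psi^\sigma$ is a rational Hodge class on $X^\sigma\times Z^\sigma$ with the same \'etale realizations. It restricts to an isometry of the corresponding lattices, since this can be checked over each $\Z_\ell$.
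\end{proof}

\section{Parametrization technique}
\label{s:tech}

Fix a root invariant that occurs, and put $r=\rk K$. By Lemma \ref{lem:type}, $\M(K,H)$ is constructible. It is the image of open subsets of countably many period domains $K^\perp$, so it has pure dimension $10-r$.

\begin{Criterion}
\label{crit}
Let $V$ be a geometrically irreducible $\Q$-variety parametrizing polynomials \eqref{eq:F}. Let $\Gamma$ be a split torus acting through equivalences of quintics, possibly multiplied by a group of order two. Assume that
\begin{enumerate}
\item outside a subset of dimension $<10-r$, every point of $\M(K,H)$ is represented by exactly one $\Gamma$-orbit in $V$;
\item $\Q(V)$ is generated by $10-r+\dim\Gamma$ algebraically independent eigenfunctions of $\Gamma$.
\end{enumerate}
Then Theorem \ref{thm2} holds for $\M(K,H)$.
\end{Criterion}

\begin{proof}
Stabilizers are finite, so the preimage of each component of $\M(K,H)$ has dimension $\dim V$ and is dense in $V$. Hence there is only one component. It is defined over $\Q$, with function field $\Q(V)^\Gamma$. This field is freely generated by a basis of the lattice of invariant Laurent monomials in the eigenfunctions.
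\end{proof}

The type will prescribe the multiplicities of the roots of certain polynomials. We always collect roots which play the same role into one normalized factor, and use the \emph{coefficients} of these factors as parameters. A monic polynomial with $s$ distinct roots thus has $s$ parameters, and no permutation group has to be divided out. We call a polynomial \emph{traceless} if its roots sum to zero. This is one linear condition on the parameters.

In each case below we normalize coordinates until only scalings remain, and at most an exchange of two factors. This is the group $\Gamma$. Coefficients are eigenfunctions of the scalings; for an exchange we pass to sums and differences. It then suffices to solve the remaining equations rationally and to check that
\[
m=\#\{\text{free parameters}\}-\dim\Gamma
\]
equals $10-r$. We need not decide which types occur.

\section{Explicit equations: irreducible quintics}
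\label{s:irr}

\subsection{Double points}
\label{ss:double}

Let $Q$ be irreducible with $K=A_{n_1}+\dots+A_{n_s}$, the singular points lying over $t=t_1,\dots,t_s$. Put
\[
h=\prod_i(t-t_i)^{\lceil n_i/2\rceil},\qquad k=\prod_{n_i\text{ even}}(t-t_i),\qquad \delta=\deg h,\quad e=\deg k .
\]
The genus formula gives $\delta\leq5$, and
\[
10-r=10-2\delta+s-e .
\]

The affine double points, including the infinitely near ones, form a curvilinear scheme $\Sigma$ of length $\delta$ with $F\in I_\Sigma^2$. Since $F$ is cubic in $x$, the function $t$ embeds $\Sigma$ into the affine line, with image $h=0$. Suppose $\Sigma=\{v=h=0\}$ with $v=x-\phi(t)$. Then
\begin{equation}
\label{eq:v}
F=cv^3+av^2+2bhv+\lambda h^2,\qquad k\mid b^2-a\lambda,
\end{equation}
with $a,b,\lambda\in\C[t]$ and $\lambda\neq0$. The divisibility holds because $n_i$ is odd whenever $av^2+2bhv+\lambda h^2$ is non-degenerate at $t_i$ as a form in $v,h$.

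If $\deg\phi\leq j$ with $j\in\{1,2,3\}$, then $F(t,\phi(t))$ is non-zero of degree at most $2j+3$. Hence
\begin{equation}
\label{eq:bez}
\operatorname{length}\big(\Sigma\cap\{x=\phi(t)\}\big)\leq j+1 .
\end{equation}

\subsubsection{$\delta\leq3$}

For $\delta=0$ we use \eqref{eq:nf}.

For $\delta=1,2$ we arrange that $v=x$, $c=1$ and $h$ is traceless. Then $\deg a\leq3$, $\deg\lambda\leq5-2\delta$ and $\deg b\leq2$. For $\delta=1$ the last bound is achieved by a unique substitution $x\mapsto x+\mu t$. Here $\dim\Gamma=2$.

For $\delta=3$, by \eqref{eq:bez}, $\Sigma$ lies on a unique parabola $x=\phi(t)$. We normalize $v=x-t^2$, $F_3$ monic and $\lambda=t$, leaving $\dim\Gamma=1$. Then \eqref{eq:v} has the shape \eqref{eq:F} exactly when
\[
a=t^3+a_2t^2+a_1t+a_0,\qquad b=t^2+b_1t+b_0,\qquad c=a_2-2b_1 .
\]

In all these cases, the divisibility in \eqref{eq:v} determines $a$ modulo $k$, provided $\lambda$ is prime to $k$. At a common root of $\lambda$ and $k$, $b$ must vanish as well. This costs two parameters and frees one, so that locus can be ignored in Criterion \ref{crit}. For $\delta=1,2$ we get $m=(s-1)+4+3+(6-2\delta)-e-2$, and for $\delta=3$ we get $m=s+5-e-1$. Both equal $10-r$.

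\subsubsection{A normal form for $\delta=4,5$}

Counting coefficients, $\Sigma$ lies on a curve $p(t)x=q(t)$ with $\deg p\leq1$ and $\deg q\leq\delta-2$. By \eqref{eq:bez}, $p$ is not constant and does not divide $q$. In particular, the curve is unique. We normalize its equation to
\[
v=tx-1-nt^3,
\]
leaving $\dim\Gamma=1$. Here $n=0$ for $\delta=4$. For $\delta=5$ we have $n\neq0$, since a conic cannot pass through $P$ and $\Sigma$.

As $h(0)\neq0$, we now normalize $h$ and all its factors to have constant term 1. Subscripts denote coefficients, so $h=1+h_1t+\dots$. As in \eqref{eq:v}, after scaling,
\[
t^3F=cv^3+av^2+2bhv+h^2,\qquad \deg a\leq4,\quad\deg b\leq2,\quad k\mid b^2-a .
\]
The right-hand side is divisible by $t^3$ in $\C[t,x]$ exactly when it lies in $(t,v+1)^3\subset\C[t,v]$. Comparing the coefficients of $1,t,t^2$, this means
\[
c=1,\quad a_0=3,\quad b_0=\tfrac32,\quad a_1=2h_1,\quad b_1=\tfrac12h_1,\quad a_2=2b_2+h_2 .
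\]
Put $d=\frac43(a-b^2)$. Then $F$ is determined by $h$, $d$ and $n$:
\begin{equation}
\label{eq:main}
\begin{aligned}
t^3F&=v^3+\tfrac34dv^2+(h+bv)^2,\\
b&=\tfrac32+\tfrac12h_1t+\tfrac14(4h_2-h_1^2-3d_2)t^2 .
\end{aligned}
\end{equation}
The conditions found so far become
\begin{equation}
\label{eq:lin}
\deg d\leq4,\qquad d(0)=1,\qquad 3d_1=2h_1,\qquad k\mid d .
\end{equation}

\subsubsection{$\delta=4$}

The degree bounds in \eqref{eq:F} hold automatically. The $s$ parameters of $h$ and the $4-e$ parameters of $d/k$ are subject only to the non-trivial linear relation $3d_1=2h_1$. So $m=s+2-e=10-r$.

\subsubsection{$\delta=5$}
\label{sss:5}

In \eqref{eq:main}, the coefficient of $t^5$ in $F_4$ and that of $t^7$ in $F_5$ must vanish. With $\theta=h_5-nb_2$ this says
\[
\tfrac34d_4n=b_2\theta,\qquad \tfrac34d_4n^2+\theta^2=0 .
\]
Hence $\theta h_5=0$, so $\theta=d_4=0$. The coefficient of $t^6$ in $F_5$ then vanishes if and only if $n=\frac34d_3$. Thus $\deg d=3$, and apart from \eqref{eq:lin} there is one equation, namely $\theta=0$:
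\begin{equation}
\label{eq:5}
16h_5=3d_3(4h_2-h_1^2-3d_2).
\end{equation}

We solve it for each $e\leq3$, always obtaining $m=s-e=10-r$. Write $h=kg$. To \emph{shift by $z$} means to replace each linear factor $1+\rho t$ of $h$ by $1+(\rho-z)t$. We mark shifted polynomials and their coefficients by a prime.

\emph{Case $e=0$.} We solve \eqref{eq:lin} for $d_1$ and \eqref{eq:5} for $d_2$, leaving $h$ and $d_3$ free.

\emph{Case $e=1$.} Write $d=k(1+wt+\frac43pt^2)$. Then \eqref{eq:lin} gives $3w=2g_1-k_1$, and \eqref{eq:5} becomes
\[
g_4=p\,(g_2-\tfrac14g_1^2-p).
\]
Put $y=p-\frac12(g_2-\frac14g_1^2)$ and shift by $z=g_1/4$, so that $g_1'=0$. The equation turns into
\begin{equation}
\label{eq:e1}
y^2+g_3'z=\tfrac14g_2'^2-g_4' .
\end{equation}
For $g'=\prod_{j=1}^4(1+u_jt)$ we have $g_3'=(u_1+u_2)(u_1+u_3)(u_1+u_4)$. This vanishes identically only if the type forces $g$ to be a square. In that case \eqref{eq:e1} reads $y=0$, and $h$ is free. Otherwise \eqref{eq:e1} is irreducible, and we solve it for $z$. The free parameters are then $y$ and the $s-1$ parameters of $h'$.

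\emph{Case $e=2$.} Write $d=k(1+\frac43zt)$. Then \eqref{eq:lin} gives $k_1+4z=2g_1$, whence $4h_2-h_1^2-3d_2=k_2+4g_2-g_1^2$. So \eqref{eq:5} becomes
\[
z(k_1^2-4k_2)=16(z^3-g_1z^2+g_2z-g_3).
\]
After shifting by $z$, the two equations read
\[
k_1'=2g_1',\qquad z(k_1'^2-4k_2')=-16g_3' .
\]
The first is a linear relation on the parameters of $h'$. It is non-trivial, as it fails for $h'=(1+t)^5$. The second determines $z$, because $k$ is squarefree.

\emph{Case $e=3$.} Now $d=k$, and the equations are
\[
k_1=2g_1,\qquad 3k_2=3g_1^2+4g_2 .
\]
If $K$ has at least two summands $A_2$, the equations determine the first two coefficients of the corresponding factor of $k$, which does not occur in $g$. Otherwise $K=2A_4+A_2$. Then $k=g(1+g_1t)$, and the second equation gives $g_2=0$, which is impossible.

\begin{Example}[$K=A_8+A_1$]
\label{ex}
Here $e=1$, and we scale so that $k'=1+t$ and $g'=(1+t)^3(1-3t)$. Equation \eqref{eq:e1} is $y^2-8z=12$. So $y$ is a coordinate on the moduli curve, and
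\[
h=\Big(1+\frac{y^2-4}{8}\,t\Big)^4\Big(1+\frac{y^2-36}{8}\,t\Big).
\]
\end{Example}

\subsection{A triple point}
\label{ss:triple}

An irreducible quintic has at most one triple point. Put it at the origin and substitute $x=tu$:
\[
F/t^3=\alpha(u)t^2+2\beta(u)t+\gamma(u),\qquad \deg\alpha=2,\quad\deg\beta\leq2,\quad\deg\gamma=3 .
\]
Here $\alpha$ is squarefree, and $\alpha,\beta,\gamma$ have no common root. The strict transform of $Q$ is the curve $y^2=\Delta(u)$, where $\Delta=\beta^2-\alpha\gamma$ has degree 5. So the type prescribes the multiplicities of the roots of $\Delta$, and of the tangent cone $\gamma$. Once $\alpha$ or $\gamma$ is made monic, the equivalences are the affine changes of $u$ and $(\beta,\Delta)\mapsto(\nu\beta,\nu^2\Delta)$.

\subsubsection{$D_4$ and $D_5$}

For $D_4$ normalize $\alpha=u^2-\rho$ and put $w=\alpha$. For $D_5$ normalize $\gamma=u^2(u-1)$ and put $w=u(u-1)$; then $\beta(0)\neq0$. In both cases no multiple root of $\Delta$ is a root of $w$. Write $\beta=\beta_0+\kappa w$ with $\deg\beta_0\leq1$. We have to solve
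\[
\Delta\equiv\beta_0^2 \pmod w .
\]
For $D_4$, the constants $\rho$ and $\kappa$ are free. For $D_5$, $\kappa$ is determined by $\Delta\equiv\beta^2\bmod u^2$.

Let $\Delta$ have $s$ distinct roots. If one of them is simple, write $\Delta=fg$, where $g$ is monic and contains exactly the multiple roots. The congruence determines $f$ modulo $w$, while $\beta_0$, $g$ and the quotient of $f$ by $w$ are free.

If there is no simple root, then $\Delta=\ell g^2$ with $g$ monic and $\ell$ a linear divisor of $g$. Write $\beta_0\equiv g\lambda\bmod w$ with $\deg\lambda\leq1$. Then $\ell\equiv\lambda^2 \bmod w$ is determined by $\lambda$. Both $\lambda$ and the second root of $g$, if any, are free.

Either way $(\beta_0,\Delta)$ has $s+1$ free parameters. For $D_4$ this gives $m=s+1$, with $r=9-s$. For $D_5$ it gives $m=s$, with $r=10-s$.

\subsubsection{The other triple points}

The only condition is $\gamma\mid\beta^2-\Delta$. Let $s$ count the distinct non-zero roots of $\Delta$.
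\begin{itemize}
\item $D_{4+n}$ with $n\geq2$: here $\gamma=u^2(u-1)$, $u\mid\beta$ and $\operatorname{ord}_0\Delta=n$. We solve the irreducible equation $\Delta(1)=\beta(1)^2$ for the leading coefficient of $\Delta$. So $m=s+1$, with $r=9-s$.
\item $E_6$: here $\gamma=u^3$, and we normalize $\beta(0)=\Delta(0)=1$. Then $\beta\equiv\sqrt\Delta\bmod u^3$. So $m=s-1$, with $r=11-s$.
\item $E_7$: here $\gamma=u^3$, and we normalize $\beta=u+\kappa u^2$ and $\Delta\equiv u^2\bmod u^3$. So $m=s$, with $r=10-s$.
\item $E_8$: here $\gamma=u^3$, $\beta=\kappa u^2$ and $\operatorname{ord}_0\Delta=3$, with $\dim\Gamma=2$. So $m=s$, with $r=10-s$.
\end{itemize}

\section{Explicit equations: reducible quintics}
\label{s:red}

The component through the cusp $P$ has degree 3 or 4.

\subsection{A cubic component}
\label{ss:cubic}

Normalize the cubic to $x=t^3$, leaving $\dim\Gamma=1$. The residual conic is $x^2+\ell(t)x+q(t)$ with $\deg\ell\leq1$ and $\deg q\leq2$. Restriction to the cubic identifies these conics with the traceless monic sextics in $t$. Let the sextic have $s$ distinct roots.

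If the conic is smooth, the type prescribes just their multiplicities. So $m=s-2$, with $r=12-s$.

If the conic is a pair of lines, we obtain an unordered pair of traceless monic cubics. The type prescribes the multiplicities of their roots, including those of a common root, if any. So $m=s-3$, with $r=13-s$.

\subsection{A quartic and a line, without triple points}
\label{ss:line}

Take the line to be $x=0$:
\[
F=x(x^2+2ax+b),\qquad \deg a=3,\quad\deg b=4,\qquad d=a^2-b .
\]
The quartic is irreducible, so $d$ is not a square. Its affine singularities correspond to the multiple roots of $d$. They have type
\[
S\in\{0,\ A_1,\ A_2,\ A_3,\ 2A_1,\ A_2+A_1,\ 2A_2,\ A_4\}.
\]
The type of $Q$ consists of $S$ and the multiplicities of the $s$ distinct roots of $b$. We have $10-r=s+2-\rk S$.

\subsubsection{$S=0$ or $S=A_n$ with $n\leq3$}

For $S=0$ make $a$ traceless and monic. There is no equation, and $m=s+2$.

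For $S=A_n$ place the singular point over $t=0$ and normalize $a(0)=b(0)=1$. The condition is $a\equiv\sqrt b\bmod t^{n+1}$, which determines $n$ coefficients of $a$. So $m=s+2-n$.

\subsubsection{$S=2A_1$ or $A_2+A_1$}

The quartic is rational. On its normalization, $t$ has two simple poles, at which $x$ has poles of orders 3 and 1. Hence we can write
\[
t=w+\kappa/w,\qquad x=p(w)/w,
\]
uniquely up to scaling $w$. Here $p=\prod(w-w_i)^{m_i}$ is a monic quartic with the same multiplicities as $b$.

For $2A_1$ there is no equation, and $m=s$. For $A_2+A_1$ scale so that the affine cusp is at $w=1$. The conditions $dt=dx=0$ read $\kappa=1$ and $\sum m_i/(1-w_i)=1$. The latter is linear in the parameters of the monic polynomial with roots $1/(1-w_i)$. So $m=s-1$.

\subsubsection{$S=2A_2$ or $A_4$}

We argue directly. Normalize $d=(t^2-1)^3$, respectively $d=t^5(t-1)$, and $a$ monic. Then $a$ is determined up to its two lowest coefficients $a_1,a_0$. Varying them amounts to moving the line against a fixed quartic, which is rational over $\Q$. The only symmetry left is $a_0\mapsto-a_0$, in the case $2A_2$.

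For $s=4$ the line is general, so the locus is birational to a plane or to its quotient by this reflection. For $s=3$ the line runs through an open subset of the dual curve, and L\"uroth's theorem applies.

For $s=2$ the line is a flex tangent or a bitangent, hence a singular point of the dual curve. By Pl\"ucker's formula, the dual curve is a cubic for $2A_2$. For $A_4$ it is a quartic with an $A_4$ point dual to the given one. In either case there is room for at most one further singular point, which is therefore defined over $\Q$. Finally, $s=1$ would give $r=11$.

\subsection{A quartic and a line, with triple points}
\label{ss:line3}

If there are two triple points, then
\[
F=x(x^2+2h\ell x+\kappa h^2)
\]
with $h$ monic quadratic and $\ell$ monic linear. This amounts to the pair of monic quadratics $h$ and $\ell^2-\kappa$. The type prescribes the number $j\leq2$ of their common roots. Making $h$ traceless gives $m=2-j$, with $r=8+j$.

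Otherwise put the unique triple point at the origin. Then $a=t\alpha$ and $b=t^2\beta$ with $\alpha,\beta$ quadratic. The quartic polynomial $\Delta=\alpha^2-\beta$ is not a square, so it has at most one multiple root, of multiplicity at most 3. Let $s$ count its distinct non-zero roots. There are four cases; in the first three we take $\alpha$ monic.
\begin{enumerate}[(a)]
\item $\beta$ is squarefree and $\beta(0)\neq0$. The triple point is $D_{4+n}$ with $n=\operatorname{ord}_0\Delta$. The free data $\Delta$ and $\alpha(0)$ determine $\alpha$ and $\beta$. So $m=s$, with $r=10-s$.
\item $\alpha(0)=\beta(0)=0$. The triple point is $E_7$, and $\operatorname{ord}_0\Delta=1$. Now $\Delta$ alone is the free datum. So $m=s-1$, with $r=11-s$.
\item $\beta=\ell^2$ and $\ell(0)\neq0$. The triple point is as in (a). The free datum is the unordered pair of coprime monic quadratics $\alpha\pm\ell$, whose product is $\Delta$. The type prescribes whether each is a square, and its order at $0$. So $m=s-1$, with $r=11-s$.
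\item $\alpha(0)\neq0$ and $j=\operatorname{ord}_0\beta\in\{1,2\}$. The triple point is $D_{4+2j}$. If $\Delta$ is squarefree, put $n=0$; there is no equation. Otherwise place the root of multiplicity $n+1\geq2$ at $t=1$, normalize $\alpha(1)=\beta(1)=1$, and solve $\alpha\equiv\sqrt\beta\bmod(t-1)^{n+1}$. So $m=4-j-n$, with $r=6+j+n$.
\end{enumerate}

\subsection{Proof of Theorem \ref{thm2} and of the main part of Theorem \ref{thm}}
\label{ss:pf}

Sections \ref{s:irr} and \ref{s:red} cover all types, so Theorem \ref{thm2} follows from Lemma \ref{lem:type} and Criterion \ref{crit}.

By Lemma \ref{lem:def} and the irreducibility just proved, the components of $\M_R$ are the closures of those $\M(K,H)$ with $\rk K=r$ which contain a surface supporting $R$. This gives parts (i), (iii) and (iv) of Theorem \ref{thm}. \qed

\section{Components of the moduli spaces}
\label{s:number}

\subsection{The upper bound}

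Suppose $\M(K,H)$ gives a component of $\M_R$. Then $R\subset K$ has finite index, so the two determinants agree up to a square.

\begin{Lemma}
\label{lem:A}
At most two components of $\M_R$ have $K$ without summands of type $D$ or $E$. They satisfy $K=R=\sum A_{n_i}$ and $\sum\lceil n_i/2\rceil\leq6$.
\end{Lemma}

\begin{proof}
Since $A_n$ has no proper root sublattice of finite index, $K=R$. By Lemma \ref{lem:def}, every $v\in H$ has $v/2\in\Num(Y)$, so $(v/2)^2$ is even. By Lemma \ref{lem:type}, $Q$ is irreducible or as in \ref{ss:line}.

Put $\delta(R)=\sum\lceil n_i/2\rceil$. There is at most one irreducible type, and it requires $\delta(R)\leq5$. In \ref{ss:line} the type is determined by $S$. Moreover $\delta(R)=4+\delta(S)\leq6$, and $S$ contains all summands of $R$ of even rank. So $R$ determines $S$, except for the choice between $2A_1$ and $A_3$ when $\delta(R)=6$.
\end{proof}

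The remaining components come from quintics with a triple point. Table \ref{T} collects the candidates from \ref{ss:triple}, \ref{ss:cubic} and \ref{ss:line3}. Braces list alternatives, and $[j]$ runs through the lattices $\sum A_{j_i-1}$ for the partitions $j=\sum j_i$. Each entry stands for at most one root invariant.

\begin{table}[ht!]
$$
\begin{array}{|l|l|}
\hline
\text{quintic} & K\\
\hline
\text{irreducible} & \{D_4,D_5,E_6\}+[5],\quad \{D_6,E_7\}+[3],\\
& \{D_7,E_8\}+[2],\quad D_8,\quad D_9\\
\hline
\text{quartic, line} & \{D_4,D_5\}+2A_1+[3],\quad \{D_6,D_7\}+2A_1,\\
& E_7+A_1+[3],\quad \{D_4,D_5\}+A_3+[2],\quad D_6+A_3,\\
& \{D_6+A_1,D_8\}+[3],\quad 2D_4,\quad D_5+D_4,\quad 2D_5\\
\hline
\text{cubic, two lines} & D_4+\{4A_1,A_3+2A_1,2A_3\},\\
& \{D_6+A_1,D_8\}+\{2A_1,A_3\}\\
\hline
\end{array}
$$
\caption{Candidates for the types with a triple point}
\label{T}
\end{table}

Sort the entries of rank at most 9 by rank and by determinant modulo squares. Each class has at most six entries, giving at most eight components, with one exception. The class of rank 8 and square determinant has twelve entries. Nine of them are
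\begin{equation}
\label{eq:nine}
D_5+A_3,\quad D_6+2A_1,\quad E_7+A_1,\quad D_8\quad\text{(twice each)},\qquad E_8,
\end{equation}
and the others are $E_6+A_2$, $2D_4$ and $D_4+4A_1$. For $R$ in this class we distinguish three cases.
\begin{itemize}
\item If $R$ embeds into $2D_4$, then $R$ is $2D_4$, $D_4+4A_1$ or $8A_1$. It embeds into neither $D_5+A_3$ nor $E_6+A_2$, and Lemma \ref{lem:A} contributes nothing. This gives at most 9 components.
\item If $R$ embeds into neither $2D_4$ nor $D_5+A_3$, there are at most $8+2$ components.
\item If $R$ embeds into $D_5+A_3$, then $R$ is $D_5+A_3$ or $2A_3+2A_1$. Only \eqref{eq:nine} and Lemma \ref{lem:A} can contribute. This gives at most 9, respectively 11, components.
\end{itemize}

\subsection{Root type $R=2A_3+2A_1$}

\begin{Proposition}
\label{prop:11}
The root type $R=2A_3+2A_1$ is supported on Enriques surfaces with $11$ distinct root invariants of rank $8$.
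\end{Proposition}

\begin{proof}
Let $K\subset E_8$ be $R$ or one of the lattices in \eqref{eq:nine}. Choose linear forms $\lambda,\lambda':K\to\Z$ whose induced characters $\chi,\chi':E_8/K\to\Q/\Z$ have trivial common kernel. Let $e,f$ be a standard basis of $U$, and let $e'\in U(2)$ be primitive and isotropic. Then
\[
K\to T=U(2)+U+E_8,\qquad v\mapsto\lambda'(v)e'+\lambda(v)e+v
\]
is a primitive isometric embedding. All vectors of $T^\vee$ in its $\Q$-span have even square. So a very general period orthogonal to it defines an Enriques surface $Y$ with root invariant $(K,H)$, where $H$ is the two-torsion subgroup of $\ker\chi$. We make the following choices; a suitable $\chi'$ exists in each case.
\begin{itemize}
\item For $K=E_8$ take $\lambda=0$.
\item For $K=D_5+A_3$, $E_7+A_1$ or $D_8$, the group $E_8/K$ is cyclic of even order. Take $\chi$ injective or trivial, so that $H=0$ or $H=\Z/2\Z$. For $D_8$ in its standard coordinates $(v_1,\dots,v_8)$, we use $\lambda=v_1$ and $\lambda=0$.
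\item For $K=D_6+2A_1$ we have $E_8/K\cong(\Z/2\Z)^2$. Let $\ker\chi$ be generated by a glue vector involving both summands $A_1$, or by one involving only one of them.
\item For $K=R$, the subgroup $E_8/K\cong\Z/4\Z\times\Z/2\Z$ of $K^\vee/K$ is generated by $(1,1,1,0)$ and $(2,0,1,1)$. Let $\ker\chi$ be generated by either of them. Then $H$ corresponds to $(2,2,0,0)$ or to $(2,0,1,1)$.
\end{itemize}
These are $1+6+2+2=11$ distinct root invariants.

To locate $R$ on $Y$ we read off singular fibers from $\cR(Y)$, as is done in \cite{BG}. Every isometry of the quadratic form $x^2/2\bmod2$ on $(U+E_8)/2(U+E_8)$ lifts to the lattice \cite{BP}. So we may identify $\Num(Y)=U+E_8$ in such a way that $\xi(v)\equiv v+\lambda(v)e$ for $v\in K$. Two roots of $E_8$ are congruent modulo 2 only if they agree up to sign. Hence the elements of $\cR(Y)\cap e^\perp$ are the vectors $v+je$ with $v$ a root of $K$ and $j\equiv\lambda(v)\bmod2$.

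A primitive isotropic vector $E$ becomes a half-pencil after a sign change and reflections in smooth rational curves. By Lemma \ref{lem:roots}, the root lattice of the reducible fibers is the span of $\cR(Y)\cap E^\perp$ in $E^\perp/\Z E$.

If $K\neq D_8,E_8$, take $E=e$. The fibers then have root lattice $K$.

Otherwise take $E=e+f+\alpha$ with the root $\alpha=(0,1,1,0,\dots,0)\in D_8$. Since $E.e=1$ and $e$ pairs evenly with $\cR(Y)$, it suffices to consider roots orthogonal to both $E$ and $e$. These correspond to the roots $v\in K$ with $v.\alpha\equiv\lambda(v)\bmod2$. For $K=E_8$ they span $E_7+A_1$. For $K=D_8$ they span $D_6+2A_1$ if $\lambda=0$, and $D_5+A_3$ if $\lambda=v_1$.

Thus $Y$ has an elliptic fibration with reducible fibers
\[
2\tilde A_3+2\tilde A_1,\quad \tilde D_5+\tilde A_3,\quad \tilde D_6+2\tilde A_1\quad\text{or}\quad \tilde E_7+\tilde A_1 .
\]
Deleting a central vertex from $\tilde D_5$, $\tilde D_6$ and $\tilde E_7$ leaves $A_3+2A_1$, $2A_3$ and $2A_3+A_1$, respectively. So in each case the fiber components support $R$.
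\end{proof}

\begin{Remark}
For $R=A_8+A_1$ the candidates are $K=R$, as in Example \ref{ex}, and $K=E_8+A_1$. For $R=A_7+2A_1$ they are $K=R$, $E_7+2A_1$ and $E_8+A_1$. Both agree with the counts in \cite[\S10]{S}.

For $R=3A_3$, the case $K=R$ would require $S=A_3$ and $b$ a square in \ref{ss:line}. This is impossible, since neither cubic $a\pm\sqrt b$ has a fourfold root. Only $D_6+A_3$ and $D_9$ remain, whereas the version of \cite{S} cited here lists three components. The difference comes from the family with $x(P)=\mu t^2-\mu+1$ on $y^2=x(x-1)(x-t^2)$. On the K3 cover, $x(P)$ is a square, while $x(P)-1$ and $x(P)-t^2$ are constant multiples of $t^2-1$. So $P+(1,0)$ is two-divisible, and the generic discriminant is 32 rather than 128.
\end{Remark}

\subsection{Conclusion}

The upper bound and Proposition \ref{prop:11} prove part (ii). Together with \ref{ss:pf}, this establishes Theorem \ref{thm}. \qed

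\end{document}
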